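\documentclass[11pt]{amsart}
\usepackage{geometry,amssymb}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}
\newcommand{\A}{\mathcal A}
\newcommand{\FF}{\mathbb F}
\newcommand{\EE}{\mathbb E}
\newcommand{\g}{\mathfrak g}
\newcommand{\e}{\epsilon}
\newcommand{\te}{\tilde\epsilon}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\dv}{\operatorname{\underline{dim}}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\title[PBW degenerations and quantum Demazure modules]{PBW degenerations and Demazure modules:\\ a quantum approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We filter the quantum Weyl modules of type ${\tt A}_n$ and ${\tt C}_n$ by the length of PBW monomials. We prove that the associated graded modules are quantum Demazure modules of doubled rank, and we find their defining relations. The results hold over $\mathbb Z[q,q^{-1}]$, hence in every characteristic and at every root of unity.
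\end{abstract}
\maketitle

\section*{Introduction}

The PBW filtration of a highest weight module $V(\lambda)$ counts the root vectors needed to reach a vector from the highest weight line. The associated graded module $V^a(\lambda)$, studied in \cite{FFL1,FFL2,FFL3}, underlies Feigin's degenerate flag varieties. In types $\tt A$ and $\tt C$ these are Schubert varieties \cite{CL}. Cerulli Irelli, Lanini and Littelmann \cite{CLL} explained this by proving, over $\mathbb Z$, that $V^a(\lambda)$ is a Demazure module of doubled rank. Their theorem has since been extended to degenerations of certain Demazure modules \cite{ChFF} and to partial abelianizations \cite{CFFFR,EFFS}.

These results all concern the case $q=1$. For quantum groups, Fang, Fourier and Reineke \cite{FFR} observed that giving every root vector degree one does not produce a $q$-commutative graded algebra. They changed the degrees and obtained, in type $\tt A$ and for generic $q$, modules with monomial relations (see also \cite{BFF}). In this paper we keep the usual degree and allow a quadratic algebra that is not $q$-commutative. We show that the module isomorphism of \cite{CLL} then lifts to $\A=\mathbb Z[q,q^{-1}]$, in both types and for all dominant weights.

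Let $(\g,\tilde\g)$ be $(\mathfrak{sl}_{n+1},\mathfrak{sl}_{2n+2})$ or $(\mathfrak{sp}_{2n},\mathfrak{sp}_{4n})$. Objects attached to $\tilde\g$ carry a tilde, and roots are numbered as in Bourbaki. Let $U^-$ be Lusztig's $\A$-form of the negative part of $U_q(\g)$. Let $F_\beta$, $\beta\in\Phi^+$, be its root vectors for the reduced word
\begin{equation}\label{word}
(s_n\cdots s_1)(s_n\cdots s_2)\cdots(s_n)\ \text{ in type }{\tt A},\qquad (s_n\cdots s_1)^n\ \text{ in type }{\tt C}.
\end{equation}
The PBW monomials $\prod F_\beta^{(a_\beta)}$ with $\sum a_\beta\le s$ span a submodule $U^-_{\le s}$. This defines an algebra filtration (Lemma~\ref{filt}), with associated graded algebra $U^a$. For a dominant weight $\lambda=\sum m_i\omega_i$, filter the Weyl module $V_\A(\lambda)=U^-v_\lambda$ by the submodules $U^-_{\le s}v_\lambda$. Let $V^a_\A(\lambda)$ be the associated graded $U^a$-module.

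Following \cite{CLL}, set $\Psi(\lambda)=\sum m_i\tilde\omega_{2i}$. We also use the Weyl group element $\tau$ and the injection $\phi:\Phi^+\to\tilde\Phi^+$ of that paper. Section~\ref{sec2} recalls the weight $\tau\Psi(\lambda)$ and the map $\phi$, and fixes Lusztig root vectors $E_\delta\in\tilde U^+$. The quantum Demazure module is
$$D(\lambda)=\tilde U^+v_\tau\subset \tilde V_\A(\Psi(\lambda)),$$
where $v_\tau$ generates the weight space of weight $\tau\Psi(\lambda)$. By a \emph{Cartan factor} we mean an operator that multiplies the weight space $\tau\Psi(\lambda)+\nu$ by $u\,q^{c(\nu)}$, for a fixed unit $u\in\A$ and a fixed integral linear form $c$.

Call $\sum a_\beta\phi(\beta)$ the \emph{doubled weight} of a PBW monomial. It determines the degree $s=\sum a_\beta$ and the sum $\sum a_\beta\beta=\sum d_i\alpha_i$. Let $\sigma_\gamma$ be the sum of all PBW monomials of doubled weight $\gamma$, normalized as in Section~\ref{sec1}. For example, the $2\times2$ quantum permanents are of this form.

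\begin{theorem*}
Let $\lambda=\sum m_i\omega_i$ be a dominant weight of $\g$.
\begin{itemize}
\item[{\it i)}] There are Cartan factors $K_{[\beta]}$, independent of $\lambda$, and an isomorphism of $\A$-modules $\Theta:V^a_\A(\lambda)\to D(\lambda)$ such that
$$\Theta(v_\lambda)=v_\tau,\qquad \Theta\circ F_\beta=E_{\phi(\beta)}K_{[\beta]}\circ\Theta\quad\text{for all }\beta\in\Phi^+.$$
\item[{\it ii)}] $V^a_\A(\lambda)\simeq U^a/J(\lambda)$, where $J(\lambda)$ is the left ideal generated by the $\sigma_\gamma$ with $s>\sum_{i:\,d_i\ne0}m_i$.
\end{itemize}
\end{theorem*}

Since $D(\lambda)$ is torsion free, $\Theta$ also intertwines the divided powers of these operators.

\begin{corollary*}
The module $V^a_\A(\lambda)$ is free, and the PBW filtration commutes with every base change. The theorem therefore holds over any commutative ring with a chosen unit $q$. Over any field, the graded character of the PBW filtration is the classical one, also when $q$ is a root of unity.
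\end{corollary*}

For the ring $\mathbb Z$ and $q=1$ the Cartan factors become signs, and one obtains the module isomorphism of \cite{CLL}. (In type $\tt A$ it is stated there with $\lambda^*$; the diagram automorphism of $\g$ exchanges the two forms.) Our proof uses their result only over $\mathbb C$.

The geometric half of their theorem does not lift in the same way. The dual filtrations on the quantum coordinate ring of the flag variety are not multiplicative, already for $\mathfrak{sl}_3$ (Remark~\ref{nogo}). We do not treat reduced words other than \eqref{word}.

The proof compares two Hall algebras. Graded Hall algebras arising from smaller exact structures are studied in general in \cite{FG}. In type $\tt A$, our passage from $\g$ to $\tilde\g$ amounts to taking minimal projective resolutions, a device used for quiver Grassmannians in \cite{CFR}.

\section{Some special Hall algebras}\label{sec1}

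\subsection{Quantum groups}
We write $a\doteq b$ for equality up to a unit of $\A$. In type $\tt C$ the short roots have parameter $q$. We use the braid operators $T_i=T''_{i,-1}$ of \cite{L}, so that $T_i(E_j)=E_iE_j-qE_jE_i$ for a simple edge. We need three standard facts about integral forms of finite type.

\begin{itemize}
\item[(Q1)] For any reduced word of the longest element and \emph{any} total order on the positive roots, the ordered monomials in the divided powers of the root vectors form an $\A$-basis of $U^+$. For the order given by the word this is Lusztig's PBW theorem \cite{L}. Other orders follow because, by the straightening relations of \cite{LS}, reordering a monomial multiplies it by a power of $q$ and adds lexicographically smaller monomials.
\item[(Q2)] Let $v_\mu$ generate an extremal weight space of a Weyl module. The Demazure module $U^+v_\mu$ is spanned over $\A$ by a subset of the global basis (\cite{K}, \cite[\S3]{RH}). Hence any sum of Demazure submodules is a free direct summand. Its rank is the dimension of the corresponding sum at $q=1$.
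\item[(Q3)] The $T_i$ act compatibly on Weyl modules \cite{L}. So for a positive root $\delta$, the vector $E_\delta^{(k)}v_\mu$ is zero if $k>\max(0,-\langle\mu,\delta^\vee\rangle)$. If $k=-\langle\mu,\delta^\vee\rangle\ge0$, it generates the weight space $s_\delta\mu$.
\end{itemize}

\subsection{Hall algebras}
Let $\FF$ be a field with $z$ elements. Put $\EE=\FF$ in type $\tt A$, and let $\EE$ be the quadratic extension of $\FF$ in type $\tt C$. A \emph{representation} of an oriented Dynkin diagram has a finite dimensional $\FF$-vector space at each vertex and an $\FF$-linear map along each arrow. In type $\tt C$ the space at the long vertex is an $\EE$-vector space. At that vertex morphisms are $\EE$-linear, and the dimension vector $\dv$ records the dimension over $\EE$. The map $\dv$ is a bijection from the indecomposable representations to the positive roots \cite{DR}.

Let $g^M_{LN}$ be the number of subrepresentations of $M$ isomorphic to $N$ with quotient isomorphic to $L$. Let $\langle L,N\rangle$ be the Euler form over $\FF$; it is bilinear in the dimension vectors. We use the following theorem of Ringel \cite{R1,R2}.

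\begin{itemize}
\item[(H)] The $g^M_{LN}$ are polynomials in $z$. Put $z=q^2$. The free $\A$-module on the isomorphism classes, with product
$$[L][N]=q^{\langle L,N\rangle}\sum_M g^M_{LN}[M],$$
is isomorphic to $U^+$, with $[S_i^k]\doteq E_i^{(k)}$ for the simple representations $S_i$. Enumerate the indecomposables so that there are no nonzero maps from later to earlier ones. Then their dimension vectors are the sequence of roots of a reduced word, and the $[M]$ are, up to units, the PBW monomials of this word.
\end{itemize}
The same holds for $U^-$, with $F_i$ in place of $E_i$.

\subsection{The PBW filtration}
Orient the diagram of $\g$ as $1\to2\to\cdots\to n$. This orientation gives the word \eqref{word}, and we normalize the PBW monomials of $U^-$ to be the classes $[M]$. The indecomposables $M_\beta$ are the following.
\begin{itemize}
\item[-] For $\beta=\e_i-\e_j$: the space $\FF$ at the vertices $i,\dots,j-1$, with identity maps.
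\item[-] For $\beta=\e_i+\e_j$ with $i\le j$, in type $\tt C$: the space $\FF$ at $i,\dots,j-1$ and $\EE$ at $j,\dots,n$, with inclusion maps.
\end{itemize}
For a representation $M$ put $d=\dv M$ and $\kappa_i(M)=\dim_\FF\ker(M_i\to M_{i+1})$ for $i<n$. By this list, the number of indecomposable summands of $M$ is
$$s(M)=\kappa_1(M)+\dots+\kappa_{n-1}(M)+d_n .$$
It is the PBW degree of $[M]$.

\begin{lem}\label{filt}
For an exact sequence $0\to N\to M\to L\to0$ we have $s(M)\le s(L)+s(N)$. If equality holds, then the kernels and the cokernels of each arrow form short exact sequences. In particular the PBW filtration is multiplicative, and the product of $U^a$ retains exactly the terms with $s(M)=s(L)+s(N)$.
\end{lem}
\begin{proof}
Apply the snake lemma to each arrow. It gives $\kappa_i(M)\le\kappa_i(L)+\kappa_i(N)$, with equality exactly when the connecting map vanishes.
\end{proof}

\section{A special Demazure module}\label{sec2}

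\subsection{The classical module}
Write $\lambda=\sum_{i\le n}\lambda_i\e_i$ and $\mu=\tau\Psi(\lambda)$. In type $\tt A$,
$$\mu=\sum\lambda_i(\te_i+\te_{n+1+i}),\qquad \phi(\e_i-\e_j)=\te_j-\te_{n+1+i}.$$
In type $\tt C$, with $\bar\imath=2n+1-i$,
$$\mu=\sum\lambda_i(\te_i-\te_{\bar\imath}),\qquad \phi(\e_i-\e_j)=\te_j+\te_{\bar\imath},\qquad\phi(\e_i+\e_j)=\te_{\bar\imath}+\te_{\bar\jmath}.$$
These formulas give
\begin{equation}\label{pair}
\langle\mu,\phi(\beta)^\vee\rangle=-\langle\lambda,\beta^\vee\rangle,\qquad \langle\mu,\delta^\vee\rangle\ge0\quad\text{for }\delta\in\tilde\Phi^+\setminus\phi(\Phi^+).
\end{equation}

Let $o$ be the middle vertex $n+1$ of the diagram of $\tilde\g$ in type $\tt A$, and the long vertex $2n$ in type $\tt C$. Let $\mathfrak l$ be the Levi subalgebra of the other vertices. The coefficient of $\tilde\alpha_o$ splits $\tilde\Phi^+$ as $\tilde\Phi_0\sqcup\tilde\Phi_1$, and $\phi(\Phi^+)\subset\tilde\Phi_1$.

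Define a linear map $\mathrm{res}$ by $\te_i,\te_{n+1+i}\mapsto-\e_i$ in type $\tt A$, and by $\te_i\mapsto-\e_i$, $\te_{\bar\imath}\mapsto\e_i$ in type $\tt C$. Then
\begin{equation}\label{res}
\mathrm{res}\,\phi(\beta)=\beta,\qquad \mathrm{res}(\tilde\Phi_0)\subset-\Phi^+.
\end{equation}

Let $R^{++}$ consist of the positive roots $\e_i-\e_j$ and, in type $\tt C$, the roots $2\e_i$. For $\beta\in R^{++}$ we have $\langle\lambda,\beta^\vee\rangle=\sum_{i\in\operatorname{supp}\beta}m_i$. From \cite[Introduction, \S4, \S7]{CLL} (see also \cite{FFL1,FFL2}) we use only the following.

\begin{itemize}
\item[(C)] The complex Demazure module $U(\tilde{\mathfrak n}^+)v_\tau$ has dimension $\dim V(\lambda)$. Its defining relations are $E_\delta v_\tau=0$ for $\delta\in\tilde\Phi^+\setminus\phi(\Phi^+)$, and $E_{\phi(\beta)}^{\langle\lambda,\beta^\vee\rangle+1}v_\tau=0$ for $\beta\in R^{++}$.
\end{itemize}
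By (Q2), $D(\lambda)$ is therefore free of rank $\dim V(\lambda)$.

\subsection{A special reduced word}
Orient all edges of the diagram of $\tilde\g$ towards $o$, and identify $\tilde U^+$ with the Hall algebra. Call a representation $Z$ \emph{flagged} if all its maps are injective. It is then an $\EE$-vector space $Z_o$ with two flags of subspaces in type $\tt A$, or with one flag of $\FF$-subspaces in type $\tt C$.

Flagged representations are closed under extensions. The subrepresentations of a flagged $Z$ with flagged quotient are the $\EE$-subspaces of $Z_o$ with the induced flags. The flagged indecomposables are those with $Z_o=\EE$, and their dimension vectors form $\tilde\Phi_1$.

No other indecomposable maps nontrivially to a flagged one. So in (H) we may list the flagged ones first. The corresponding initial part of the word represents an element $y$ with inversion set $\tilde\Phi_1$.

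Let $x$ be the involution reversing the second half of the coordinates: $\te_{n+2},\dots,\te_{2n+2}$ in type $\tt A$, and $\te_{n+1},\dots,\te_{2n}$ in type $\tt C$. It lies in the Weyl group of $\mathfrak l$. Hence it preserves $\tilde\Phi_1$, and $\ell(xy)=\ell(x)+\ell(y)$.

\begin{defn}
Write a reduced word for $x$ followed by the above word for $y$, and extend it to a reduced word for the longest element. The $E_\delta$ are the root vectors of this word.
\end{defn}

Thus the elements $T_x[Z]$, with $Z$ flagged, are up to units the PBW monomials in the $E_\delta$, $\delta\in\tilde\Phi_1$. For a sum $\gamma$ of roots in $\tilde\Phi_1$, put
$$C_\gamma=\sum_{Z\text{ flagged},\ x(\dv Z)=\gamma}T_x[Z].$$

\begin{lem}\label{levi}
If $u\in\tilde U^+$ has weight $\nu\in\mathbb N\tilde\Phi_0$, then $uC_\gamma v_\tau\in\A\,C_{\gamma+\nu}v_\tau$. Here an empty sum $C_{\gamma+\nu}$ is zero.
\end{lem}
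\begin{proof}
Let $P$ be the quotient of $\mathbb Q(q)\otimes\tilde U^+$ by the left ideal generated by the $E_i$, $i\ne o$. These elements kill $v_\tau$, so it suffices to prove $uC_\gamma\in\A C_{\gamma+\nu}$ in $P$. By (Q1), with $\tilde\Phi_0$ ordered last, the $T_x[Z]$ form a basis of $P$, and their $\A$-span is the image of $\tilde U^+$.

Let $s$ be the coefficient of $\tilde\alpha_o$ in $\gamma$. In $\tilde\alpha_o$-degrees at most $s$, the module $P$ agrees with the simple $U_q(\tilde\g)$-module of lowest weight $-s\tilde\omega_o$. There the vector $E_o^{(s)}\cdot1$ is killed by all $F_i$, $i\neq o$. So it generates a simple $U_q(\mathfrak l)$-module $P_s$ of lowest weight $s\tilde\alpha_o$. This is a tensor product of two $s$-th symmetric powers in type $\tt A$, and a $2s$-th symmetric power in type $\tt C$. In both cases its weight spaces are lines.

The sum of the classes of \emph{all} representations of dimension vector $x\gamma$ is, up to a unit, a product of divided powers, one for each vertex, ending with $E_o^{(s)}$. Its image therefore lies in $P_s$. A representation that is not flagged has a PBW monomial ending with a root in $\tilde\Phi_0$, so its class is zero in $P$. Hence $T_x^{-1}(C_\gamma)\cdot1\in P_s$. The operator $T_x$ fixes the vector $1$ and preserves $P_s$, so $C_\gamma\cdot 1\in P_s$.

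It follows that the $C_\gamma$ span the weight lines of $P_s$. Thus $uC_\gamma=cC_{\gamma+\nu}$ in $P$ for some $c\in\mathbb Q(q)$. If $C_{\gamma+\nu}\ne0$, comparing the coefficients of one $T_x[Z]$ gives $c\in\A$.
\end{proof}

\section{Admissible flags and the graded algebra}

\subsection{A functor}
We name the subspaces of a flagged representation $Z$ as follows.
\begin{itemize}
\item[-] Type $\tt A$: $B_j=Z_j$ and $A_j=Z_{2n+2-j}$ for $1\le j\le n+1$. Put $A_0=0$ and $\iota=1$.
\item[-] Type $\tt C$: $B_j=Z_j$ and $A_j=Z_{n+j}$ for $1\le j\le n$. Put $A_0=B_n$ and fix $\iota\in\EE\setminus\FF$.
\end{itemize}

\begin{defn}
A flagged representation $Z$ is \emph{admissible} if
$$B_1=0,\qquad A_n=Z_o,\qquad \iota B_{j+1}\subset A_j\quad(1\le j<n),\qquad A_0\cap\iota B_n=0 .$$
In this case we define a representation $\overline Z$ of $1\to\cdots\to n$ by $\overline Z_i=A_i/(A_0\oplus\iota B_i)$, with the natural maps.
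\end{defn}

In type $\tt C$ the space $\overline Z_n=Z_o/\EE B_n$ is indeed an $\EE$-vector space. The construction is an additive functor. Admissibility passes to direct sums, and to $\EE$-subspaces with the induced flags.

Inspecting the flags in $Z_o=\EE$ shows that the admissible indecomposables are those with $x(\dv Z)=\phi(\beta)$ for some $\beta\in\Phi^+$, and that then $\overline Z\simeq M_\beta$. For $\beta=\e_i-\e_j$ the dimension jumps at $B_j$ and $A_i$. For $\beta=\e_i+\e_j$ it jumps at $A_i$ and $A_j$.

So every $M$ is isomorphic to $\overline Z$ for an admissible $Z=M^\sharp$, unique up to isomorphism. The doubled weight of $[M]$ is $x(\dv M^\sharp)$, and $s(M)=\dim_\EE M^\sharp_o$. With $\overline Z_0=0$, there are natural isomorphisms
\begin{equation}\label{steps}
\ker(\overline Z_j\to\overline Z_{j+1})\simeq B_{j+1}/B_j\quad(1\le j<n),\qquad
\operatorname{coker}(\overline Z_{i-1}\to\overline Z_i)\simeq A_i/A_{i-1}\quad(1\le i\le n).
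\end{equation}
Hence fixing the doubled weight of $[M]$ is the same as fixing $d=\dv M$ and $\kappa=(\kappa_i(M))_{i<n}$. We also write $\sigma_{d,\kappa}$ for $\sigma_\gamma$.

\begin{lem}\label{full}
For admissible $Z'$ and $Z$, the map $\Hom(Z',Z)\to\Hom(\overline{Z'},\overline Z)$ is surjective. Its kernel has $\FF$-dimension
$$\chi(Z',Z)=\sum_{i=1}^n\dim_\FF(A'_i/A'_{i-1})\,\dim_\FF B_i .$$
\end{lem}
\begin{proof}
We may assume $Z'=M_\beta^\sharp$, so that $Z'_o=\EE$. We describe a morphism by the image of $1$.

Let $\beta=\e_i-\e_j$, and normalize $B'_j=\FF\iota^{-1}$. Then $\Hom(Z',Z)=A_i\cap\iota B_j$. With $\overline Z_{n+1}=0$ we have
$$\Hom(M_\beta,\overline Z)=\ker(\overline Z_i\to\overline Z_j)=\big(A_0\oplus(A_i\cap\iota B_j)\big)/(A_0\oplus\iota B_i).$$
So the map is surjective, with kernel $\iota B_i$.

Let $\beta=\e_i+\e_j$ with $i\le j$, and normalize $1\in A'_i$. Then $\Hom(Z',Z)=\{u\in A_i\mid\iota u\in A_j\}$. A morphism $M_\beta\to\overline Z$ is given by the classes of two vectors $u\in A_i$, $u'\in A_j$ such that $\iota u-u'=b+\iota b'$ for some $b,b'\in B_n$. The vector $u-b'$ lifts it. The kernel consists of the vectors $u=b+\iota b'$ with $b\in B_n$, $b'\in B_i$ and $\iota u\in B_n\oplus\iota B_j$. Since $\iota^2b'\in B_i+\iota B_i$, the last condition means $b\in B_j$. So the kernel has dimension $\dim B_i+\dim B_j$.
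\end{proof}

\begin{prop}\label{hall}
If $s(M)=s(L)+s(N)$, then $g^{M^\sharp}_{L^\sharp N^\sharp}=z^{\chi(N^\sharp,L^\sharp)}g^M_{LN}$. Otherwise $g^{M^\sharp}_{L^\sharp N^\sharp}=0$.
\end{prop}
\begin{proof}
The second statement follows by comparing dimensions at $o$. Assume $s(M)=s(L)+s(N)$. We claim that $f:N^\sharp\to M^\sharp$ is injective with cokernel isomorphic to $L^\sharp$ if and only if $\bar f:N\to M$ is injective with cokernel isomorphic to $L$.

In an exact sequence of admissible representations, the spaces $A_i$ and the spaces $A_0\oplus\iota B_i$ form exact sequences. So do their quotients. This proves one direction.

Conversely, let $\bar f$ be injective with cokernel $L$. By Lemma~\ref{filt} and \eqref{steps}, $f$ is injective on all successive quotients of the flags. (In type $\tt A$ the remaining quotient $Z_o/B_n$ is $\overline Z_n$.) Hence $f$ is injective and its cokernel $Z''$ is flagged.

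The first three admissibility conditions pass to $Z''$, and the fourth is empty in type $\tt A$. In type $\tt C$, the fourth condition for a flagged $Z$ is equivalent to
$$\dim_\EE Z_o/\EE B_n=\dim_\EE Z_o-\dim_\FF B_n.$$
This holds for $N^\sharp$ and $M^\sharp$. It follows for $Z''$ by subtraction, because $Z''_o/\EE B''_n=M_n/\bar f(N_n)$. So $Z''$ is admissible. The first direction gives $\overline{Z''}\simeq L$, that is, $Z''\simeq L^\sharp$. The claim is proved.

Counting these injections with Lemma~\ref{full} gives
$$g^{M^\sharp}_{L^\sharp N^\sharp}\,|\mathrm{Aut}\,N^\sharp|=z^{\chi(N^\sharp,M^\sharp)}\,g^M_{LN}\,|\mathrm{Aut}\,N|.$$
The case $L=0$ gives $|\mathrm{Aut}\,N^\sharp|=z^{\chi(N^\sharp,N^\sharp)}|\mathrm{Aut}\,N|$. If the Hall numbers are nonzero, then $\dv M^\sharp=\dv L^\sharp+\dv N^\sharp$. The result follows because $\chi$ is bilinear in the dimension vectors.
\end{proof}

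\subsection{The action on the Demazure module}

\begin{lem}\label{kill}
If $Z$ is flagged but not admissible, then $T_x[Z]\,v_\tau=0$.
\end{lem}
\begin{proof}
We use induction on $\dim\operatorname{End}Z$. Write $Z=Y\oplus X$ with $X$ indecomposable and not admissible. By \eqref{pair} and (Q3), $T_x[X]v_\tau=0$.

The product $[Y][X]$ is a nonzero multiple of $[Z]$ plus a combination of middle terms of nonsplit extensions. These middle terms are flagged, and they are not admissible because they contain $X$ with its induced flags. They have smaller endomorphism rings than $Z$. By induction a nonzero multiple of $T_x[Z]v_\tau$ vanishes, and $D(\lambda)$ is torsion free.
\end{proof}

Define an $\A$-linear map
$$\pi_\lambda:U^a\to D(\lambda),\qquad[M]\mapsto T_x[M^\sharp]\,v_\tau .$$
It is surjective, by \eqref{pair} and (Q1) with $\phi(\Phi^+)$ ordered first. Lemma~\ref{kill} and Proposition~\ref{hall} give
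\begin{equation}\label{action}
C_\gamma v_\tau=\pi_\lambda(\sigma_\gamma),\qquad
T_x[L^\sharp]\;\pi_\lambda([N])=q^{c(L,N)}\,\pi_\lambda([L][N]),
\end{equation}
where $c(L,N)=\langle L^\sharp,N^\sharp\rangle+2\chi(N^\sharp,L^\sharp)-\langle L,N\rangle$. By \eqref{res}, $c$ is an integral bilinear form in the doubled weights.

So $\ker\pi_\lambda$ is a left ideal, homogeneous for the doubled weight. This makes $D(\lambda)$ a cyclic $U^a$-module. Taking $L=M_\beta$ shows that $F_\beta$ acts as $E_{\phi(\beta)}K_{[\beta]}$, for a Cartan factor $K_{[\beta]}$ independent of $\lambda$.

\section{The defining relations}

\subsection{The strategy}
We will prove the inclusions $\ker\pi_\lambda\subset J(\lambda)\subset\operatorname{Ann}_{U^a}(v_\lambda)$. They give surjections of $U^a$-modules
\begin{equation}\label{surj}
D(\lambda)\twoheadrightarrow U^a/J(\lambda)\twoheadrightarrow V^a_\A(\lambda),
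\end{equation}
and a comparison of ranks then finishes the proof. For a dimension vector $d$ put $m(d)=\sum_{i:\,d_i\ne0}m_i$.

\subsection{The PBW side}

\begin{prop}\label{pbw}
Regard $\sigma_{d,\kappa}$ as an element of $U^-$. Then $\sigma_{d,\kappa}v_\lambda\in U^-_{\le m(d)}v_\lambda$. In particular $J(\lambda)$ annihilates $v_\lambda$ in $V^a_\A(\lambda)$.
\end{prop}
\begin{proof}
Fix $d$, and write $\qb{t}{e}_z=\prod_{k=1}^e\frac{z^{t-k+1}-1}{z^k-1}$ with $z=q^2$. This lies in $\A$ for every integer $t$.

For $b=(b_1,\dots,b_{n-1})$ with $0\le b_i\le d_i$, put $b_0=0$, $b_n=d_n$ and
$$Y_b=\sum_\kappa\prod_{i<n}\qb{\kappa_i}{b_i}_z\sigma_{d,\kappa}.$$
Then
\begin{equation}\label{Y}
Y_b\doteq F_1^{(d_1-b_1)}\cdots F_{n-1}^{(d_{n-1}-b_{n-1})}\,F_n^{(b_n)}F_{n-1}^{(b_{n-1})}\cdots F_1^{(b_1)}.
\end{equation}
Indeed, a filtration of $M$ with these successive quotients is the same as a choice, for each $i<n$, of a $b_i$-dimensional subspace of $\ker(M_i\to M_{i+1})$.

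Put $y_b=\prod_{i<n}(-1)^{b_i}z^{\binom{b_i}2}\cdot Y_bv_\lambda$. Gaussian inversion, together with the identity $z^{\binom{t-e}2}\qb te_z=z^{\binom t2-\binom e2}\qb te_{z^{-1}}$, gives
\begin{equation}\label{inv}
\sigma_{d,\kappa}v_\lambda\doteq\sum_bp_\kappa(b)\,y_b,\qquad p_\kappa(b)=\prod_{i<n}\qb{b_i}{\kappa_i}_{z^{-1}}.
\end{equation}

Let $m'_i=m_i$ if $d_i\ne0$, and $m'_i=0$ otherwise. The vector $F_{i-1}^{(b_{i-1})}\cdots F_1^{(b_1)}v_\lambda$ is killed by $E_i$. Its weight pairs with $\alpha_i^\vee$ to $m_i+b_{i-1}$, since $\langle\alpha_{i-1},\alpha_i^\vee\rangle=-1$ in both types. By \eqref{Y}, $y_b=0$ unless $b_i\le m'_i+b_{i-1}$ for $1\le i\le n$. With $t_i(b)=m'_1+\dots+m'_i-b_i$, these inequalities read
$$0=t_0(b)\le t_1(b)\le\dots\le t_{n-1}(b)\le m(d)-d_n .$$
Let $\Pi$ be the set of $b$ satisfying them. For $a\in\Pi$ define
$$r_a(b)=\prod_{i<n}\qb{t_i(b)-t_{i-1}(a)}{t_i(a)-t_{i-1}(a)}_z .$$

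The $i$-th factor is a polynomial in $z^{-b_i}$ of degree $t_i(a)-t_{i-1}(a)$, with values in $\A$ at all integers $b_i$. By Newton interpolation at $b_i=0,1,\dots$, it is an $\A$-combination of the $\qb{b_i}{e}_{z^{-1}}$ with $e\le t_i(a)-t_{i-1}(a)$. So $r_a$ is an $\A$-combination of the $p_\kappa$ with $\sum\kappa_i\le m(d)-d_n$. Since $\sigma_{d,\kappa}$ has degree $\sum\kappa_i+d_n$, equation \eqref{inv} shows that
$$\sum_{b\in\Pi}r_a(b)\,y_b\in U^-_{\le m(d)}v_\lambda\qquad\text{for all }a\in\Pi.$$

We have $r_a(a)=1$. If $b\in\Pi$ and $t(b)$ is lexicographically smaller than $t(a)$, then the factor of $r_a(b)$ at the first differing index is zero. So the matrix $(r_a(b))_{a,b\in\Pi}$ is unitriangular over $\A$. Hence every $y_b$ lies in $U^-_{\le m(d)}v_\lambda$, and \eqref{inv} finishes the proof.
\end{proof}

\subsection{The Demazure side}
The next argument is a module version of the familiar induction through hyperplane sections of Schubert varieties.

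\begin{lem}\label{step}
For every $i$ we have $\ker\pi_\lambda\subset\ker\pi_{\lambda+\omega_i}+J(\lambda)$.
\end{lem}
\begin{proof}
Let $v'$ be the extremal generator of $D(\lambda+\omega_i)$. Use the coproduct $\Delta E_j=E_j\otimes1+K_j\otimes E_j$ to embed $D(\lambda+\omega_i)$ in $D(\lambda)\otimes D(\omega_i)$, and project the second factor onto its generating line. This gives a $\tilde U^+$-linear surjection $p:D(\lambda+\omega_i)\to D(\lambda)$ with $p(v')=v_\tau$. Since $p\circ\pi_{\lambda+\omega_i}=\pi_\lambda$, it suffices to show that $\ker p\subset\pi_{\lambda+\omega_i}(J(\lambda))$.

For $\beta\in R^{++}$ with $i\in\operatorname{supp}\beta$, put
$$k_\beta=\langle\lambda,\beta^\vee\rangle+1=\langle\lambda+\omega_i,\beta^\vee\rangle,\qquad w_\beta=E_{\phi(\beta)}^{(k_\beta)}v'.$$
By (Q3), $w_\beta$ generates an extremal weight space and lies in $\ker p$. By (Q2), $\sum_\beta\tilde U^+w_\beta$ is a direct summand of $D(\lambda+\omega_i)$. By (C), the corresponding sum at $q=1$ is the whole kernel of the classical map. The ranks therefore agree, and
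$$\ker p=\sum_\beta\tilde U^+w_\beta .$$

Fix such a $\beta$ and put $k=k_\beta$. The only PBW monomial of doubled weight $k\phi(\beta)$ is $[M_\beta^k]$. This is clear from the formulas for $\phi$; for $\beta=\e_a-\e_b$ in type $\tt C$ one uses that $2\te_b\notin\phi(\Phi^+)$. By \eqref{action}, $w_\beta\doteq C_{k\phi(\beta)}v'$.

Two roots in $\tilde\Phi_1$ have nonnegative pairing, because their sum is not a root. By \eqref{pair} and (Q3), the root vectors for $\tilde\Phi_1\setminus\phi(\Phi^+)$ thus kill $w_\beta$. Apply (Q1) with the roots ordered as $\phi(\Phi^+)$, then $\tilde\Phi_0$, then $\tilde\Phi_1\setminus\phi(\Phi^+)$. Together with Lemma~\ref{levi} and \eqref{action}, this shows that $\tilde U^+w_\beta$ lies in the $\A$-span of the vectors
$$T_x[L^\sharp]\,C_\gamma v'\doteq\pi_{\lambda+\omega_i}([L]\sigma_\gamma),\qquad\gamma\in k\phi(\beta)+\mathbb N\tilde\Phi_0 .$$

If such a $\sigma_\gamma$ is nonzero, it has degree $k$. By \eqref{res}, its dimension vector $d=\mathrm{res}\,\gamma$ lies in $k\beta-\mathbb N\Phi^+$. So $d$ is supported on $\operatorname{supp}\beta$, and $m(d)\le\langle\lambda,\beta^\vee\rangle<k$. Hence $\sigma_\gamma\in J(\lambda)$.
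\end{proof}

\begin{prop}\label{dem}
$\ker\pi_\lambda\subset J(\lambda)$.
\end{prop}
\begin{proof}
Let $\rho=\sum\omega_i$. Since $J(\lambda+\omega_i)\subset J(\lambda)$, iterating Lemma~\ref{step} gives $\ker\pi_\lambda\subset\ker\pi_{\lambda+s\rho}+J(\lambda)$ for every $s$. All three ideals are graded.

By (C), the monomials of degree $s$ in the $E_{\phi(\beta)}$ give linearly independent vectors in the complex Demazure module for $\lambda+s\rho$. Indeed, the roots outside $\phi(\Phi^+)$ span a subalgebra, and the other relations have degree greater than $s$. The corresponding vectors of $D(\lambda+s\rho)$ are then independent over $\A$. So $\ker\pi_{\lambda+s\rho}$ vanishes in degree $s$, which proves the inclusion in that degree.
\end{proof}

\subsection{Proof of the Theorem and the Corollary}
Propositions~\ref{pbw} and \ref{dem} give the surjections \eqref{surj}. The module $D(\lambda)$ is free of rank $\dim V(\lambda)$. The module $V^a_\A(\lambda)$ has the same rank, because rank is additive along filtrations. So the kernel of the composite is a torsion submodule of a free module, and is zero. Both maps in \eqref{surj} are therefore isomorphisms. This proves {\it ii)}, and {\it i)} follows from \eqref{action}.

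The degree $s$ part of $V^a_\A(\lambda)$ corresponds to the part of $D(\lambda)$ of $\tilde\alpha_o$-degree $s$ above $v_\tau$, which is free by (Q2). So each $U^-_{\le s}v_\lambda$ is a free direct summand of $V_\A(\lambda)$. The filtration and its quotients thus commute with base change, and the Corollary follows. \qed

\begin{rem}\label{nogo}
At $q=1$ the dual filtrations make $\bigoplus_\lambda V(\lambda)^*$ a filtered ring, whose graded ring is the multihomogeneous coordinate ring of the Schubert variety $X(\tau)$. Over $\mathbb Q(q)$ this fails for $\mathfrak{sl}_3$, whichever root vector is chosen for $\alpha_1+\alpha_2$.

Multiplicativity would require both embeddings of $V(\omega_1+\omega_2)$, into $V(\omega_1)\otimes V(\omega_2)$ and into $V(\omega_2)\otimes V(\omega_1)$, to be filtered. Use $\Delta F_i=F_i\otimes K_i^{-1}+1\otimes F_i$, and let $(aF_1F_2+bF_2F_1)v_{\omega_1+\omega_2}$ have degree one. The degree two components of its images are
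$$(aq^{-1}+b)\,F_1v_{\omega_1}\otimes F_2v_{\omega_2}\qquad\text{and}\qquad(a+bq^{-1})\,F_2v_{\omega_2}\otimes F_1v_{\omega_1}.$$
Since $q^2\ne1$, they vanish together only if $a=b=0$.
\end{rem}

\end{document}
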